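\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{\Large The Grothendieck Constant for $k$ Answers is Asymptotic to $k/\sqrt{2\pi\ln k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

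\begin{document}
\maketitle

\begin{abstract}
The Grothendieck constant $K_G$ is the largest factor by which entanglement can violate a two-party Bell inequality with two answers per party. With $k$ answers, the corresponding constant was known to lie between $\Omega(k/\log^2k)$ and $O(k)$. We prove that it equals $(1+o(1))\,k/\sqrt{2\pi\ln k}$. For winning probabilities of games, the largest ratio is $(1+o(1))\,k/(2e\ln k)$. For every fixed $k$, both constants are exactly the integrality gaps of a semidefinite program.

The extremal Bell inequalities come from Hermite projection games that superpose rescaled copies of K\"onig's sine kernel. We bound their classical value, sharply and in every dimension, by a convexity argument along a heat flow. An explicit two-dimensional rounding scheme gives the matching upper bound.
\end{abstract}

\section{Introduction}

A \emph{Bell functional with $k$ answers} is a real array $M=(M_{xy}^{ab})$, where $x,y$ range over finite sets of questions and $a,b\in\Z_k$. Two players who answer $x,y$ by $a,b$ with probability $P(a,b|x,y)$ earn $\ip{M,P}=\sum M_{xy}^{ab}P(a,b|x,y)$. Let $\mathcal C$ and $\mathcal Q$ be the sets of correlations $P$ that they can produce without communicating, using shared randomness and shared entanglement respectively. The \emph{Grothendieck constant for $k$ answers} is the largest possible Bell violation,
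\begin{equation}\label{eq:def}
K_G^{(k)}:=\sup_M\ \frac{\sup_{P\in\mathcal Q}|\ip{M,P}|}{\max_{P\in\mathcal C}|\ip{M,P}|}\,.
\end{equation}
Neither the number of questions nor the dimension of the entangled state is restricted.

By Tsirelson's theorem \cite{Tsi}, $K_G^{(2)}$ is the real Grothendieck constant $K_G$. Krivine's upper bound on $K_G$ was first improved by Braverman et al.\ \cite{BMMN}, and the Davie--Reeds lower bound by Heilman \cite{Hei} and by Jones and Malavolta \cite{JM}. After further progress by Saha et al.\ \cite{Saha}, Heilman, Jones and Malavolta \cite{HJM} gave a computer-assisted proof that $1.773\le K_G\le1.7799$. Their near-optimal instances are complicated, and they ask whether $K_G$ has any short formula.

For large $k$, even the order of growth of $K_G^{(k)}$ has been open; see the survey \cite{PV}. Junge and Palazuelos \cite{JP} proved $K_G^{(k)}=O(k)$. Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} proved $K_G^{(k)}=\Omega(k/\log^2k)$ using the Khot--Vishnoi game \cite{KV}, and asked whether the logarithmic loss can be removed. We show that neither bound is tight, and we determine the leading constant.

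\begin{theorem}\label{thm:main}
$\displaystyle K_G^{(k)}=(1+o(1))\,\frac{k}{\sqrt{2\pi\ln k}}$ as $k\to\infty$.
\end{theorem}

Let $K_+^{(k)}$ be the supremum in \eqref{eq:def} restricted to nonnegative $M$. This is the largest ratio between the entangled and classical winning probabilities of a two-prover game with $k$ answers. It has a smaller order of growth.

\begin{theorem}\label{thm:games}
$\displaystyle K_+^{(k)}=(1+o(1))\,\frac{k}{2e\ln k}$ as $k\to\infty$.
\end{theorem}

The entangled value of an XOR game is the value of a semidefinite program (SDP). For general games this fails badly, since the entangled value is uncomputable \cite{MIP}. The worst-case ratio nevertheless remains an SDP integrality gap. Write $\val(M)$ for the denominator in \eqref{eq:def} and $\sdp(M)$ for the value of the basic SDP, defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:sdp}
For every $k\ge2$,
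\[
K_G^{(k)}=\sup_M\frac{\sdp(M)}{\val(M)}\qquad\text{and}\qquad K_+^{(k)}=\sup_{M\ge0}\frac{\sdp(M)}{\val(M)}\,.
\]
Both constants are unchanged if the players must use maximally entangled states.
\end{theorem}

These results do not improve the numerical bounds at $k=2$. They do confirm, for large alphabets, a proposal of Jones and Malavolta \cite{JM}: that hard instances should be Hermite projection games with alternating coefficients, modeled on K\"onig's sine kernel \cite{Kon}.

\paragraph{Related work.}
Palazuelos \cite{Pal} proved an $O(d/\sqrt{\log d})$ bound for a different quantity, the largest violation attainable with the maximally entangled state of dimension $d$. Our Gaussian estimate is modeled on Beckner's complex hypercontractive inequality \cite{Bec} and uses the heat flow from Janson's proof of it \cite{Jan}. The new ingredient is to follow many imaginary noise parameters at once, through an invariant convex function. Related second-order estimates for weakly correlated Gaussians appear in communication complexity \cite{CR,HLPS}. Section~\ref{sec:lift} combines known tools: the Khot--Vishnoi game, its entangled strategy \cite{KRT,BRSW}, and the dictatorship tests of Khot, Kindler, Mossel and O'Donnell \cite{KKMO} and of Raghavendra \cite{Rag}. Long-code reductions with quantum assignments are also studied in \cite{MS}. For nonnegative $M$, the order $k/\log k$ of the SDP gap is known from \cite{KKMO,KKT}; Theorem~\ref{thm:games} adds the sharp constant and its attainment by entangled players.

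\subsection{Which games have the largest quantum advantage?}

This subsection is motivation only. Following \cite{JM}, a \emph{Hermite projection game} is an operator $A=\sum_d\lambda_d\bPi_d$ on Gaussian space, where $\bPi_d$ is the projection onto Hermite degree $d$ and the $\lambda_d$ are bounded and real. Call $f:\R^n\to[0,k]$ a \emph{$k$-density} if its Gaussian mean is $1$, and put
\[
\val_k(A)=\sup_n\ \sup_{k\text{-densities }f,g}|\ip{Af,g}_\gamma|\,.
\]
We will turn $A$ into a Bell functional on which classical players earn at most about $\val_k(A)$, while entangled players earn about $k\lambda_1$. The task is then to make $\val_k(A)/\lambda_1$ small.

A $k$-density can concentrate near any point of norm up to about $\sqrt{2\ln k}$. For $A=\bPi_1$, the players use the same far-away point and earn about $2\ln k$. A better game should stop rewarding them once their points are well aligned. Oscillation achieves this. The imaginary part of $T_{\ii\tau}=\sum_d(\ii\tau)^d\bPi_d$ has, after rescaling, the Lebesgue kernel
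\[
e^{-|X|^2/2-|Y|^2/2}\sin\big(\tau\ip{X,Y}\big)\,.
\]
K\"onig's kernel is the case $\tau=1$. We use small $\tau$, of order $\eps=1/(2\sqrt{\ln k})$.

In fixed dimension and at radius $\sqrt{2\ln k}$, Mehler's formula shows that $e^{-\xi^2/2}T_{\ii\eps\xi}$ has kernel close to $e^{\ii\xi\eps\ip{X,Y}}$ with respect to Gaussian measure. By superposing frequencies $\xi$ we can produce the payoff $w(\eps\ip{X,Y})$ for a function $w$ of our choice. The best choice with $|w|\le1$ is $w=\sign$, which corresponds to the divergent alternating series
\[
\sqrt{2/\pi}\,\big(\eps\bPi_1-\eps^3\bPi_3+3\eps^5\bPi_5-15\eps^7\bPi_7+\cdots\big)\,.
\]
Its first coefficient is $1/\sqrt{2\pi\ln k}$. The difficulty is that we need dimensions much larger than $k$, where the approximation of the kernel is false. Section~\ref{sec:sine} proves that the resulting bound holds there anyway.

\section{Preliminaries}\label{sec:prelim}

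\paragraph{Correlations.}
The set $\mathcal C$ is the convex hull of the deterministic strategies. The set $\mathcal Q$ consists of the arrays $\ip{\psi,(E_{xa}\otimes F_{yb})\psi}$, where $\psi$ is a finite-dimensional bipartite unit vector and $(E_{xa})_a$, $(F_{yb})_b$ are measurements. By Naimark's theorem we may take them to be projective. Let $\mathcal S$ be the set of entrywise nonnegative arrays $P(a,b|x,y)=\ip{u_{xa},v_{yb}}$, where the real vectors satisfy, for some unit vector $\psi$,
\begin{equation}\label{eq:sdp}
\sum_au_{xa}=\sum_bv_{yb}=\psi,\qquad u_{xa}\perp u_{xa'}\ \ (a\ne a'),\qquad v_{yb}\perp v_{yb'}\ \ (b\ne b')\,.
\end{equation}
The marginals of such a $P$ are $p_x(a)=|u_{xa}|^2$ and $q_y(b)=|v_{yb}|^2$. Taking $u_{xa}=(E_{xa}\otimes I)\psi$ and $v_{yb}=(I\otimes F_{yb})\psi$ shows that $\mathcal Q\subseteq\mathcal S$. We write $\val(M)$, $\val^*(M)$ and $\sdp(M)$ for the suprema of $|\ip{M,P}|$ over $\mathcal C$, $\mathcal Q$ and $\mathcal S$. The three sets have the same linear span, so these values vanish together. Such $M$ are excluded from all ratios.

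For $k=2$, encode the answers by signs $a_x,b_y$ and add constant signs $a_0=b_0=1$. Then $M$ becomes a bilinear form. Since $\val$ is defined with an absolute value, the constraint $a_0=b_0=1$ does not affect it. Grothendieck's inequality gives $K_G^{(2)}\le K_G$, and Tsirelson's theorem gives equality.

\paragraph{Gaussian space.}
Let $\gamma$ be standard Gaussian measure, and let $Z$ denote a standard real Gaussian. For complex $|t|\le1$, put $T_t=\sum_dt^d\bPi_d$ and $H_{f,g}(t)=\int (T_tf)\,g\,d\gamma$. For $t\in[-1,1]$, this is $\E f(X)g(Y)$ for $t$-correlated standard Gaussians $X,Y$. For real $|t|<1$, the Mehler kernel on $\R^n$ is
\begin{equation}\label{eq:mehler}
K_t(X,Y)=(1-t^2)^{-n/2}\exp\left(\frac{2t\ip{X,Y}-t^2(|X|^2+|Y|^2)}{2(1-t^2)}\right).
\end{equation}
The function $K_t(X,\cdot)$ is the density of $N(tX,(1-t^2)I)$ with respect to $\gamma$. Completing the square and using the semigroup law give, for $0<\rho<1$ and $t\in[-1,1]$,
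\begin{equation}\label{eq:mehler2}
\|K_\rho(X,\cdot)\|_\infty=(1-\rho^2)^{-n/2}e^{|X|^2/2},\qquad H_{K_\rho(X,\cdot),K_\rho(Y,\cdot)}(t)=K_{\rho^2t}(X,Y)\,.
\end{equation}
We also use the hypercontractive inequality $\|T_\rho f\|_2\le\|f\|_{1+\rho^2}$, which holds on Gaussian space and on the uniform Boolean cube \cite{OD}.

\paragraph{Product spaces.}
Let $p$ be a distribution on $\Z_k$, let $V\subseteq L^2(p)$ be the space of real mean-zero functions, and let $H$ be a finite set. The degree-$d$ part of $L^2(p^{\otimes H})$ is spanned by the products $\prod_{h\in S}\phi_h(\ba_h)$ with $|S|=d$ and $\phi_h\in V$. This defines $\bPi_d$, and hence every Hermite projection game, on $L^2(p^{\otimes H})$. The operator $T_\rho$ resamples each coordinate with probability $1-\rho$. The map
\[
\iota:\ \prod_{h\in S}\phi_h(\ba_h)\ \longmapsto\ \prod_{h\in S}\ip{\phi_h,X_h}
\]
extends to a degree-preserving linear isometry into $L^2(V^H,\gamma)$. The influence $\Inf_h(F)$ is the expected variance of $F$ in coordinate $h$, summed over components if $F$ is vector-valued. We need the following qualitative form of the invariance principle.

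\begin{theorem}[{\cite[Section 3]{MOO}}]\label{thm:moo}
For all $p$, $0<\rho<1$ and $\delta>0$ there is $\tau>0$, independent of $H$, with the following property. If $F:\Z_k^H\to[0,1]$ satisfies $\max_h\Inf_h(T_\rho F)\le\tau$, then $\|\dist(\iota T_\rho F,[0,1])\|_2\le\delta$.
\end{theorem}

\section{Sine games}\label{sec:sine}

Fix a real-valued trigonometric polynomial $w(a)=\sum_{j=1}^mc_je^{\ii\xi_ja}$ with $\xi_j\in\R$. Let $\eps=1/(2\sqrt{\ln k})$, and take $k$ large enough that $\eps|\xi_j|\le1$ for all $j$. The \emph{sine game} of $w$ is the Hermite projection game
\begin{equation}\label{eq:sine}
A_w=\sum_{j=1}^mc_je^{-\xi_j^2/2}\,T_{\ii\eps\xi_j}=\sum_{d\ge0}\eps^d\,\E[w^{(d)}(Z)]\,\bPi_d\,.
\end{equation}

\begin{theorem}[Classical value of a sine game]\label{thm:sine}
$\val_k(A_w)\le\|w\|_\infty+o(1)$ as $k\to\infty$.
\end{theorem}

Regard $\C^m$ as a real Euclidean space. Let $J=\diag(\ii\xi_1,\dots,\ii\xi_m)$, so that the maps $e^{aJ}$ with $a\in\R$ are rotations, and let $\one=(1,\dots,1)$. To a pair of $k$-densities we associate the point
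\[
z^*(f,g)=\Big(e^{-\xi_j^2/2}H_{f,g}(\ii\eps\xi_j)\Big)_{j=1}^m\in\C^m\,.
\]
The next lemma forces this point to lie near the convex hull of the orbit of $\one$.

\begin{lemma}\label{lem:flow}
Let $\Phi:\C^m\to(0,\infty)$ be smooth, with Hessian bounded above and below by positive multiples of the identity. Suppose that $\Phi(e^{aJ}z)=\Phi(z)$ for all $a\in\R$ and $z\in\C^m$. There is $k_0=k_0(\Phi,J)$ such that, for all $k\ge k_0$, all $n$, and all $k$-densities $f,g$ on $\R^n$,
\[
\Phi(z^*(f,g))\le e^{\sqrt\eps/2}\,\Phi(\one)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sine} from Lemma~\ref{lem:flow}]
Let $\mathcal P$ be the closed convex hull of $\{e^{aJ}\one:a\in\R\}$. For $\eta>0$ and a standard Gaussian $\Gamma\in\R^{2m}$, set
\[
\Phi(z)=\E\dist(z+\eta\Gamma,\mathcal P)^2+\eta^2(1+|z|^2)\,.
\]
The squared distance to a closed convex set is convex and has a $2$-Lipschitz gradient. Both $\mathcal P$ and the law of $\Gamma$ are invariant under $e^{aJ}$, so the lemma applies. We have $\Phi(z)\ge\dist(z,\mathcal P)^2$ by Jensen's inequality, and $\Phi(\one)\le(3m+1)\eta^2$. Since $\eta$ is arbitrary, $\dist(z^*(f,g),\mathcal P)\to0$ as $k\to\infty$, uniformly in $n,f,g$. The linear function $z\mapsto\sum_jc_jz_j$ equals $w(a)$ at $e^{aJ}\one$, so its modulus is at most $\|w\|_\infty$ on $\mathcal P$. Its value at $z^*(f,g)$ is $\ip{A_wf,g}_\gamma$.
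\end{proof}

\subsection{Heat flow analysis}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Put $t_j=\ii\eps\xi_j$ and $D=\eps J=\diag(t_j)$. All implicit constants depend only on $\Phi$ and $J$. For $\tau\ge0$ we have $e^{\tau D^2}=\E e^{\sqrt{2\tau}ZD}$, an average of rotations that preserve $\Phi$. By convexity,
\begin{equation}\label{eq:smooth}
\Phi(e^{\tau D^2}z)\le\Phi(z)\qquad(\tau\ge0)\,.
\end{equation}

We may assume that $f$ and $g$ are trigonometric polynomials bounded away from zero. Indeed, $z^*$ is continuous in $L^2(\gamma)$, and any $k$-density can be approximated as follows. Replace $f$ by $(1-\delta)f+\delta$, which takes values in $[\delta,k-\delta]$. Extend it periodically from a large cube, take a Fej\'er mean, and add a small constant to restore the mean.

\medskip\noindent\emph{Step 1: the flow.}
Write $f(X)=\sum_\omega\widehat f(\omega)e^{\ii\omega\cdot X}$. For $s\in[0,1]$ and $X,Y\in\R^n$ define
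\[
F_t(s,X,Y)=\sum_\omega\widehat f(\omega)\exp\Big(\ii\omega\cdot(X+tY)-\tfrac s2(1-t^2)|\omega|^2\Big),\qquad F=(F_{t_1},\dots,F_{t_m})\,.
\]
Then $F_t(0,X,0)=f(X)$. The generating function of the Hermite polynomials gives $F_t(1,0,Y)=T_tf(Y)$. Also define
\[
f_s(X)=\E_{\Gamma\sim\gamma}f(X+\sqrt s\,\Gamma),\qquad g_s(Y)=\E_{\Gamma\sim\gamma}g(Y+\sqrt{1-s}\,\Gamma)\,.
\]
The operator $\mathcal G=\partial_s-\frac12\Delta_X+\frac12\Delta_Y$ annihilates $F$, $f_s$ and $g_s$. Moreover, $\partial_{Y_i}F=D\,\partial_{X_i}F$. Set
\[
\ell=\ln\frac{k\,g_s}{f_s},\qquad W=\frac F{f_s},\qquad z=e^{\ell D^2}W,\qquad\kappa=\eps^{5/2},
\]
and consider
\[
Q(s)=\E\big[f_s\,g_s\,e^{-\kappa\ell}\,\Phi(z)\big],\qquad X\sim N(0,(1-s)I),\quad Y\sim N(0,sI)\ \text{ independent.}
\]
We will show that $Q$ is nonincreasing.

The integrand and its first two derivatives grow at most exponentially. Hence $Q$ is continuous on $[0,1]$, and $Q'(s)$ is the expectation of $\mathcal G$ applied to the integrand. Let $u=\nabla\ln f_s$ and $v=\nabla\ln g_s$. For any smooth $U$,
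\[
\mathcal G(f_sg_sU)=f_sg_s\,\mathcal LU,\qquad\text{where}\quad\mathcal L=\mathcal G-u\cdot\nabla_X+v\cdot\nabla_Y\,.
\]
It therefore suffices to prove that $\mathcal L(e^{-\kappa\ell}\Phi(z))\le0$ pointwise.

\medskip\noindent\emph{Step 2: derivatives of $z$.}
The product rule for $\mathcal L$ is
\[
\mathcal L(UU')=U\mathcal LU'+U'\mathcal LU+\nabla_YU\cdot\nabla_YU'-\nabla_XU\cdot\nabla_XU'\,.
\]
From the definitions,
\begin{gather*}
\nabla_X\ell=-u,\qquad\nabla_Y\ell=v,\qquad\mathcal L\ell=\tfrac12(|u|^2+|v|^2),\\
\partial_{Y_i}W=D(\partial_{X_i}W+u_iW),\qquad\mathcal LW=\sum_iv_i\,\partial_{Y_i}W\,.
\end{gather*}
In particular, for a real constant $\theta$,
\begin{equation}\label{eq:exp}
e^{-\theta\ell}\mathcal Le^{\theta\ell}=\tfrac\theta2(|u|^2+|v|^2)+\tfrac{\theta^2}2(|v|^2-|u|^2)\,.
\end{equation}
Let $p_i=\partial_{X_i}z\in\C^m$, so that $e^{\ell D^2}\partial_{X_i}W=p_i+u_iD^2z$. Apply the product rule in coordinate $j$, using \eqref{eq:exp} with $\theta=t_j^2$. This gives
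\begin{align}
\partial_{Y_i}z&=Dp_i+u_i(D+D^3)z+v_iD^2z,\label{eq:dz}\\
\mathcal Lz&=\sum_i\big(v_i(D+D^3)+u_iD^2\big)p_i+(u\cdot v)D(I+D^2)^2z+\tfrac12(|u|^2+|v|^2)(D^2+D^4)z\,.\label{eq:Lz}
\end{align}

\medskip\noindent\emph{Step 3: completing a square.}
Write $\Phi'$ and $\Phi''$ for the gradient and Hessian at $z$, and $\Phi''[h]=\Phi''(h,h)$. The chain rule gives
\begin{equation}\label{eq:chain}
\mathcal L\Phi(z)=\Phi'\cdot\mathcal Lz+\tfrac12\sum_i\Phi''[\partial_{Y_i}z]-\tfrac12\sum_i\Phi''[p_i]\,.
\end{equation}
Invariance of $\Phi$ implies $\Phi'\cdot Dz=0$ at every point. Differentiating this identity in a direction $h$ yields
\begin{equation}\label{eq:inv}
\Phi'\cdot Dh=-\Phi''(Dz,h),\qquad\text{and in particular}\qquad\Phi'\cdot D^2z=-\Phi''[Dz]\,.
\end{equation}
Let $\sigma^2=(|u|^2+|v|^2)\Phi(z)$ and $|p|^2=\sum_i|p_i|^2$. The assumptions on $\Phi$ give $1+|z|+|\Phi'|=O(\sqrt{\Phi(z)})$. We now use \eqref{eq:dz}, \eqref{eq:Lz}, \eqref{eq:inv} and $\|D\|=O(\eps)$. Bounding the sums over $i$ by Cauchy--Schwarz, which introduces no dependence on $n$, we obtain
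\begin{align*}
\Phi'\cdot\mathcal Lz&=-\sum_iv_i\Phi''(Dz,p_i)-\tfrac12(|u|^2+|v|^2)\Phi''[Dz]+O(\eps^2\sigma|p|+\eps^3\sigma^2),\\
\tfrac12\sum_i\Phi''[\partial_{Y_i}z]&=\tfrac12|u|^2\Phi''[Dz]+O(\eps^2|p|^2+\eps^2\sigma|p|+\eps^3\sigma^2)\,.
\end{align*}
The terms with $|u|^2$ cancel in \eqref{eq:chain}, and the remaining main terms form a square. Put $q_i=p_i+v_iDz$, and note that $|p|\le|q|+O(\eps\sigma)$ and $\eps^2\sigma|p|\le\eps|p|^2+\eps^3\sigma^2$. For small $\eps$ we conclude that
\begin{equation}\label{eq:square}
\mathcal L\Phi(z)=-\tfrac12\sum_i\Phi''[q_i]+O(\eps|q|^2+\eps^3\sigma^2)\le-c|q|^2+O(\eps^3\sigma^2),
\end{equation}
where $c>0$ depends only on $\Phi$.

\medskip\noindent\emph{Step 4: absorbing the error.}
By the product rule and \eqref{eq:exp},
\[
e^{\kappa\ell}\mathcal L\big(e^{-\kappa\ell}\Phi(z)\big)\le\mathcal L\Phi(z)-\tfrac\kappa2\sigma^2+\tfrac{\kappa^2}2\sigma^2-\kappa\sum_i\Phi'\cdot(v_i\,\partial_{Y_i}z+u_ip_i)\,.
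\]
The last term is $O(\kappa\sigma|q|+\kappa\eps\sigma^2)$, which is at most $c|q|^2+O((\kappa^2+\kappa\eps)\sigma^2)$. By \eqref{eq:square}, the right-hand side is at most
\[
\big(-\tfrac\kappa2+O(\eps^3+\kappa^2+\kappa\eps)\big)\sigma^2\,.
\]
Since $\kappa=\eps^{5/2}$, this is nonpositive for $k\ge k_0$. Thus $Q(1)\le Q(0)$.

\medskip\noindent\emph{Step 5: the endpoints.}
At $s=0$ we have $Y=0$, $g_0(0)=1$, $W=\one$ and $\ell=\ln(k/f)\ge0$. So $Q(0)\le\Phi(\one)$ by \eqref{eq:smooth}. At $s=1$ we have $X=0$, $f_1(0)=1$, $W=(T_{t_j}f(Y))_j$ and $\ell=\ln(kg)\le2\ln k$. By \eqref{eq:smooth} with $\tau=2\ln k-\ell$, followed by Jensen's inequality for the probability measure $g\,d\gamma$,
\[
Q(1)\ge k^{-2\kappa}\E_{Y\sim\gamma}\Big[g(Y)\,\Phi\big(e^{2(\ln k)D^2}W\big)\Big]\ge k^{-2\kappa}\,\Phi(z^*(f,g))\,.
\]
Here we used $2(\ln k)t_j^2=-\xi_j^2/2$. Finally, $k^{2\kappa}=e^{\sqrt\eps/2}$.
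\end{proof}

\section{Lifting to entangled games}\label{sec:lift}

We next convert a Hermite projection game into a finite Bell functional.

\begin{proposition}\label{prop:lift}
Let $A=\sum_d\lambda_d\bPi_d$ be a Hermite projection game with $\lambda_0\ge0$ and $\lambda_1>0$. Then
\[
K_G^{(k)}\ge\frac{(k-1)\lambda_1}{\val_k(A)}\,.
\]
If $A=T_t$ with $0<t<1$, the same lower bound holds for $K_+^{(k)}$.
\end{proposition}

Let $n$ be a power of $2$. Regard $\{\pm1\}^n$ as a multiplicative group, and let $H$ be the subgroup formed by the rows of the Sylvester--Hadamard matrix. Each coset of $H$ is an orthogonal basis of $\R^n$. A \emph{colored coset} is a coset together with a map from it to $\Z_k$. For $r\in\{\pm1\}^n$ and $\ba\in\Z_k^H$, let $[r,\ba]$ be the coset $rH$ colored by $rh\mapsto\ba_h$. A player who receives $[r,\ba]$ is not told the representative $r$.

Fix $0<\rho<1$. Let $r_0\in\{\pm1\}^n$ be uniform, and let $r,r'$ be conditionally independent $\rho$-correlated copies of $r_0$. A classical strategy is a map $\alpha$ from colored cosets to the simplex $\Delta\subseteq\R^k$ of distributions on $\Z_k$. Its average is
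\[
F_{r_0}:\Z_k^H\to\Delta,\qquad F_{r_0}(\ba)=\E\big[\alpha[r,\ba]\ \big|\ r_0\big]\,.
\]
The following lemma says that entangled players can read a common coordinate of their colorings, while classical players behave like functions on Gaussian space.

\begin{lemma}\label{lem:cosets}
Fix $k$, $\rho$ and a distribution $p$ on $\Z_k$.
\begin{enumerate}
\item[(i)] Using a maximally entangled state, players who receive $[r,\ba]$ and $[r',\bb]$ can output $\ba_h$ and $\bb_{h'}$, where the law of $(h,h')$ does not depend on $\ba,\bb$ and $\Pr[h=h']\ge\rho^4$.
\item[(ii)] For every $\alpha$ there are functions $\widetilde F_{r_0}:V^H\to\Delta$ such that $\E_{r_0}\|\iota T_\rho F_{r_0}-\widetilde F_{r_0}\|_2\to0$ as $n\to\infty$, uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lift} from Lemma~\ref{lem:cosets}]
Let $p$ be uniform, and let $B(\ba,\bb)$ be the kernel of $T_\rho AT_\rho$ with respect to $p^{\otimes H}$. With $\ba,\bb$ independent and uniform, define $M$ by
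\[
\ip{M,P}=\E_{r,r',\ba,\bb}\ \sum_{a,b}B(\ba-a,\bb-b)\,P\big(a,b\ \big|\ [r,\ba],[r',\bb]\big)\,.
\]
Here $\ba-a$ is obtained by subtracting $a$ from every coordinate. If $A=T_t$, then $M\ge0$.

Consider the strategy from part (i). Given $h$, the string $\ba-\ba_h$ has density $k\one_{\{\ba_h=0\}}=1+\phi(\ba_h)$, where $\phi\in V$ and $\|\phi\|_2^2=k-1$. The same holds for Bob. Hence
\[
\val^*(M)\ge\lambda_0+\rho^2\lambda_1(k-1)\Pr[h=h']\ge\rho^6(k-1)\lambda_1\,.
\]

Now fix deterministic strategies. We may let Alice add a uniform $s\in\Z_k$ to all her colors, apply her strategy, and subtract $s$ from the answer. This does not change the law of $\ba-a$ given $r$. For the modified strategy, the density of $\ba-a$ given $r_0$ is $f_{r_0}=k\,(F_{r_0})_0$, where the last subscript selects the answer $0$. Define $g_{r_0}$ in the same way for Bob. The players earn
\[
\E_{r_0}\ip{A\,\iota T_\rho f_{r_0},\ \iota T_\rho g_{r_0}}_\gamma\,.
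\]
The function $\iota T_\rho f_{r_0}$ has mean $1$. By part (ii), its expected $L^2$ distance from a $[0,k]$-valued function tends to $0$. A $[0,k]$-valued function of mean $\mu$ is uniformly within $k|\mu-1|$ of a $k$-density, obtained by mixing it with the constant $0$ or $k$. So the expected distance from a $k$-density also tends to $0$. Since $A$ is bounded on $L^2$, we get $\val(M)\le\val_k(A)+o_n(1)$. Let $n\to\infty$ and then $\rho\to1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:games}]
Fix $0<\delta<1/2$. Let $w$ be a Fej\'er mean of the square wave $\sign(\sin(a/L))$. Then $w$ is odd and $|w|\le1$. Choosing $L$ and then the degree large enough, we have
\[
\E w'(Z)=\E Zw(Z)\ge\sqrt{2/\pi}-\delta\,.
\]
By \eqref{eq:sine}, the game $A_w$ has $\lambda_0=0$ and $\lambda_1=\eps\E w'(Z)$. Theorem~\ref{thm:sine} and Proposition~\ref{prop:lift} give
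\[
K_G^{(k)}\ge(1-o(1))\,\frac{(\sqrt{2/\pi}-\delta)\,k}{2\sqrt{\ln k}}\,.
\]
Letting $\delta\to0$ proves the lower bound in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:games}, take $A=T_t$ with $t=1/(2\ln k)$. For $k$-densities, hypercontractivity gives $\ip{T_tf,g}_\gamma\le\|f\|_{1+t}\|g\|_{1+t}\le k^{2t}=e$. Hence $K_+^{(k)}\ge(k-1)/(2e\ln k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
One direction follows from $\mathcal Q\subseteq\mathcal S$. For the other, fix $M$ and $P\in\mathcal S$. For each pair $x,y$, draw $(\ba_h,\bb_h)$ from $P(\cdot,\cdot|x,y)$ independently for $h\in H$. Form $\ba'$ by resampling each coordinate of $\ba$ from $p_x$ with probability $1-\rho$, and form $\bb'$ similarly using $q_y$. Define $M'$ by
\[
\ip{M',P'}=\ip{M,\overline{P'}},\qquad\overline{P'}(a,b|x,y)=\E P'\big(a,b\ \big|\ (x,[r,\ba']),\ (y,[r',\bb'])\big)\,.
\]
It has $k$ answers, and it is nonnegative if $M$ is. For the strategy in Lemma~\ref{lem:cosets}(i), each distribution $\overline{P'}(\cdot,\cdot|x,y)$ is within $1-\rho^6$ of $P(\cdot,\cdot|x,y)$ in total variation.

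For a deterministic strategy $P'$, let $F_{x,r_0}$ and $G_{y,r_0}$ be the averaged strategies. Then
\[
\overline{P'}(\cdot,\cdot|x,y)=\E\big[T_\rho F_{x,r_0}(\ba)\otimes T_\rho G_{y,r_0}(\bb)\big]\,.
\]
Let $(\Gamma_h)_{h\in H}$ be independent standard Gaussians in the span of the vectors \eqref{eq:sdp}. Let $V_x$ be the space of mean-zero functions in $L^2(p_x)$. Define $X_x\in V_x^H$ by
\[
\ip{\phi,X_{x,h}}=\Big\langle\sum_a\phi(a)u_{xa},\ \Gamma_h\Big\rangle\qquad(\phi\in V_x),
\]
and define $Y_y$ from the $v_{yb}$ in the same way. By \eqref{eq:sdp}, each $X_x$ and $Y_y$ is a standard Gaussian. Moreover, $\E\ip{\phi,X_{x,h}}\ip{\chi,Y_{y,h}}=\E\phi(\ba_h)\chi(\bb_h)$ for mean-zero $\phi,\chi$. Expanding into products, it follows that
\[
\overline{P'}(\cdot,\cdot|x,y)=\E\big[\iota T_\rho F_{x,r_0}(X_x)\otimes\iota T_\rho G_{y,r_0}(Y_y)\big]
=\E\big[\widetilde F_{x,r_0}(X_x)\otimes\widetilde G_{y,r_0}(Y_y)\big]+o_n(1),
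\]
where the last step is Lemma~\ref{lem:cosets}(ii). The final expectation is a classical correlation with shared randomness $(r_0,\Gamma)$. Thus $\val(M')\le\val(M)+o_n(1)$. Let $n\to\infty$, then $\rho\to1$, and optimize over $P$.
\end{proof}

\subsection{Analysis of colored cosets}

\begin{proof}[Proof of Lemma~\ref{lem:cosets}]
For (i) we use the measurements of \cite{BRSW}. The players share $n^{-1/2}\sum_je_j\otimes e_j$. Each measures in the basis given by their coset and outputs the color of the outcome. The outcomes are $rh$ and $r'h'$ with probability $\ip{rh,r'h'}^2/n^3$. Therefore
\[
\Pr[h=h']=\E\ip{r,r'}^2/n^2\ge\big(\E\ip{r,r'}/n\big)^2=\rho^4\,.
\]

For (ii), let $I(r)$ be the influence of the identity element of $H$ on $T_\rho(\alpha[r,\cdot])$. Changing the representative of a coset only permutes the coordinates of the coloring, so
\[
\Inf_h\big(T_\rho(\alpha[r,\cdot])\big)=I(rh)\,.
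\]
Since $\|\alpha[r,\cdot]\|_2\le1$, we have $0\le I\le1$ and $\sum_{h\in H}I(rh)\le C_\rho:=\max_dd\rho^{2d}$. In particular, $\E I\le C_\rho/n$. Influences are convex, so $\Inf_h(T_\rho F_{r_0})\le(T_\rho I)(r_0h)$, where the last $T_\rho$ acts on $\{\pm1\}^n$. By hypercontractivity,
\[
\E_{r_0}\sum_h\Inf_h(T_\rho F_{r_0})^2\le n\|T_\rho I\|_2^2\le n\|I\|_{1+\rho^2}^2\le n\Big(\frac{C_\rho}n\Big)^{2/(1+\rho^2)}\longrightarrow0\,.
\]
Thus, for every fixed $\delta>0$, Theorem~\ref{thm:moo} applies to all components of $F_{r_0}$ with probability $1-o_n(1)$.

Let $\widetilde F_{r_0}$ be the pointwise projection of $\iota T_\rho F_{r_0}$ onto $\Delta$. The components of $\iota T_\rho F_{r_0}$ sum to $1$, so its distance from $\Delta$ is at most twice the sum of their negative parts. Hence $\|\iota T_\rho F_{r_0}-\widetilde F_{r_0}\|_2\le2k\delta$ with probability $1-o_n(1)$. This distance is always at most $2$, and $\delta$ is arbitrary.
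\end{proof}

\section{Rounding the semidefinite program}\label{sec:round}

The next theorem completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:games}.

\begin{theorem}\label{thm:upper}
Uniformly over Bell functionals $M$ with $k$ answers,
\[
\frac{\sdp(M)}{\val(M)}\le(1+o(1))\frac k{\sqrt{2\pi\ln k}},\qquad\text{and}\qquad\frac{\sdp(M)}{\val(M)}\le(1+o(1))\frac k{2e\ln k}\quad\text{if }M\ge0\,.
\]
\end{theorem}

Fix $0<\delta<1/4$ and $0<\rho<1$. Asymptotic notation in this section refers to $k\to\infty$ and may depend on $\delta$ and $\rho$ only. Normalize $\val(M)=1$, and fix $P\in\mathcal S$ with vectors as in \eqref{eq:sdp}.

We first extend the classical bound to signed arrays. For a real array $\alpha=(\alpha_{xa})$, let
\[
N(\alpha)=\max_x\Big(\sum_a|\alpha_{xa}|+\Big|\sum_a\alpha_{xa}\Big|\Big),\qquad\text{and put}\qquad\widetilde M_{xy}^{ab}=M_{xy}^{ab}-M_{xy}^{a0}-M_{xy}^{0b}+M_{xy}^{00}\,.
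\]
Each of the three correction terms, paired with $P$, is the payoff of a classical strategy. Hence $|\ip{M-\widetilde M,P}|\le3$. Let $\alpha^\circ$ be obtained by subtracting each row sum of $\alpha$ from the entry $a=0$. Its rows have sum zero and $\ell_1$ norm at most $N(\alpha)$, so $\alpha^\circ$ is $N(\alpha)/2$ times a difference of two stochastic matrices. Therefore
\begin{equation}\label{eq:signed}
|\ip{\widetilde M,\alpha\otimes\beta}|=|\ip{M,\alpha^\circ\otimes\beta^\circ}|\le N(\alpha)N(\beta)\,.
\end{equation}
Now let $\alpha_{xa},\beta_{yb}$ be vectors in a real Hilbert space. Applying Grothendieck's inequality to the matrix $\widetilde M_{xy}^{ab}\|\alpha_{xa}\|\|\beta_{yb}\|$ and using \eqref{eq:signed} gives
\begin{equation}\label{eq:crude}
\Big|\sum\widetilde M_{xy}^{ab}\ip{\alpha_{xa},\beta_{yb}}\Big|\le4K_G\Big(\max_x\sum_a\|\alpha_{xa}\|\Big)\Big(\max_y\sum_b\|\beta_{yb}\|\Big)\,.
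\end{equation}

Call an answer \emph{heavy} if its vector has norm greater than $k^{-1/2+\delta}$, and \emph{light} otherwise. For each question there are at most $k^{1-2\delta}$ heavy answers, and their norms sum to at most $k^{1/2-\delta}$. Put $\mu_{xa}=|u_{xa}|/\sqrt k$ for light answers and $\mu_{xa}=0$ for heavy ones. Then
\[
\sum_a\mu_{xa}\le1,\qquad\mu_{xa}\le k^{-1+\delta}\,.
\]
Define $\nu_{yb}$ in the same way for Bob. Let $\hat u_{xa},\hat v_{yb}$ be the normalized vectors, omitting zero vectors throughout. For $h:[-1,1]\to\R$, set
\[
S(h)=\sum\widetilde M_{xy}^{ab}\,\mu_{xa}\nu_{yb}\,h\big(\ip{\hat u_{xa},\hat v_{yb}}\big)\,.
\]
Bounding the heavy answers by \eqref{eq:crude}, we get
\begin{equation}\label{eq:reduce}
\ip{M,P}=k\,S(\mathrm{id})+O(k^{1-\delta}),\qquad\text{where }\mathrm{id}(t)=t\,.
\end{equation}

Two lemmas control $S(\mathrm{id})$. The first bounds $S$ on correlation functions, and the second writes $\mathrm{id}$ exactly as a signed mixture of them. Let $\|f\|_*=\|f\|_1+k^{-1+2\delta}\|f\|_\infty$.

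\begin{lemma}\label{lem:round}
Uniformly over bounded odd functions $f,g:\R^2\to\R$,
\[
|S(H_{f,g})|\le4K_G\|f\|_2\|g\|_2\qquad\text{and}\qquad|S(H_{f,g})|\le(1+o(1))\|f\|_*\|g\|_*\,.
\]
\end{lemma}

\begin{lemma}\label{lem:linear}
For $R>0$ there is a measurable family of odd functions $f_Y,g_Y:\R^2\to\R$, indexed by $Y\in\R^2$, such that
\[
\E_{Y\sim\gamma}\big[Y_1\,H_{f_Y,g_Y}(t)\big]=\rho^2Rt\qquad(-1\le t\le1)\,.
\]
Both $f_Y$ and $g_Y$ have $L^1$ norm at most $1$ and $L^\infty$ norm at most $(1-\rho^2)^{-1}e^{(R^2+|Y|^2)/4}$.
\end{lemma}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:upper}]
Take $R^2=4(1-3\delta)\ln k$. Then
\[
\|f_Y\|_*\|g_Y\|_*\le1+O\big(k^{-\delta}e^{|Y|^2/2}\big),\qquad\|f_Y\|_2\|g_Y\|_2=O\big(k\,e^{|Y|^2/4}\big),
\]
where the second estimate uses $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. Apply the second bound of Lemma~\ref{lem:round} when $|Y|\le\ln k$, and the first bound otherwise. By Lemma~\ref{lem:linear},
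\[
\rho^2R\,|S(\mathrm{id})|\le(1+o(1))\E|Y_1|+O\Big(k^{-\delta}\int_{|Y|\le\ln k}|Y_1|\,dY+k\int_{|Y|>\ln k}|Y_1|e^{-|Y|^2/4}\,dY\Big)\,.
\]
The right-hand side is $\sqrt{2/\pi}+o(1)$. By \eqref{eq:reduce},
\[
|\ip{M,P}|\le\frac{1+o(1)}{\rho^2\sqrt{1-3\delta}}\cdot\frac k{\sqrt{2\pi\ln k}}\,.
\]
Let $\rho\to1$ and $\delta\to0$.
\end{proof}

\subsection{A two-dimensional rounding scheme}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\Gamma$ be a matrix with two rows and independent standard Gaussian entries. Set
\[
\alpha_{xa}=\mu_{xa}f(\Gamma\hat u_{xa}),\qquad\beta_{yb}=\nu_{yb}\,g(\Gamma\hat v_{yb})\,.
\]
Then $S(H_{f,g})=\E\ip{\widetilde M,\alpha\otimes\beta}$. The first bound is \eqref{eq:crude} in the Hilbert space of square-integrable random variables.

For the second, normalize $\|f\|_*=\|g\|_*=1$. For fixed $x$ the vectors $\hat u_{xa}$ are orthonormal, so the $\alpha_{xa}$ are independent. They have mean zero and satisfy
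\[
|\alpha_{xa}|\le k^{-\delta},\qquad\sum_a\E|\alpha_{xa}|\le1,\qquad\sum_a\E\alpha_{xa}^2\le k^{-\delta}\,.
\]
Call row $x$ \emph{bad} if $\sum_a|\alpha_{xa}|>1+k^{-\delta/4}$ or $|\sum_a\alpha_{xa}|>k^{-\delta/4}$. By Bernstein's inequality, each row is bad with probability at most $\eta:=3\exp(-k^{\delta/2}/4)$. The same holds for $\beta$.

Replace all bad rows by zero. The resulting arrays always have $N\le1+2k^{-\delta/4}$, so they contribute at most $1+o(1)$ by \eqref{eq:signed}. Every entry has $L^2$ norm at most $1$, and the part removed from it has $L^2$ norm at most $\sqrt\eta$. By \eqref{eq:crude}, the replacement changes the expectation by at most $8K_Gk^2\sqrt\eta=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
For real $|s|<1$, the function $K_s(Re_1,\cdot)$ is the density of a Gaussian with mean $sRe_1$. Thus
\begin{equation}\label{eq:mean}
\E_{Y\sim\gamma}\big[Y_1K_s(Re_1,Y)\big]=Rs\,.
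\end{equation}
This representation puts the large point $Re_1$ entirely on Alice's side. However, the kernel \eqref{eq:mehler} depends only on the inner product and the sum of the squared norms, so the players can share this cost. Choose $X',Y'\in\R^2$, measurably in $Y$, with
\[
|X'|^2=|Y'|^2=\tfrac12(R^2+|Y|^2),\qquad\ip{X',Y'}=RY_1\,.
\]
This is possible because $|RY_1|\le\frac12(R^2+|Y|^2)$. Then $K_s(X',Y')=K_s(Re_1,Y)$ for all $s$.

Let $f_Y$ and $g_Y$ be the odd parts of $K_\rho(X',\cdot)$ and $K_\rho(Y',\cdot)$. These kernels are probability densities, so the norm bounds follow from \eqref{eq:mehler2}. The same equation gives
\[
H_{f_Y,g_Y}(t)=\tfrac12\big(K_{\rho^2t}(Re_1,Y)-K_{-\rho^2t}(Re_1,Y)\big),
\]
and \eqref{eq:mean} finishes the proof.
\end{proof}

\subsection{Nonnegative payoffs}

Here we use Gaussian rounding in the style of \cite{CMM,KKT}, keeping track of the constant.

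\begin{proof}[Proof of the second bound in Theorem~\ref{thm:upper}]
It suffices to find a classical correlation that dominates the required multiple of $P$ entrywise. Let $R^2=2(1-3\delta)\ln k$ and $f=g=K_\rho(Re_1,\cdot)$ on $\R^2$. Then $f$ has mean $1$, and $0\le f\le k^{1-2\delta}$ for large $k$. Define $\alpha,\beta$ as in the proof of Lemma~\ref{lem:round}. By Bernstein's inequality, any given row sum is at most $1+k^{-\delta/4}$ except with probability $\eta$.

When her row sum obeys this bound, Alice answers $a$ with probability $\alpha_{xa}/(1+k^{-\delta/4})$. She answers arbitrarily in all remaining cases, and Bob does the same. For light $a,b$ with $t=\ip{\hat u_{xa},\hat v_{yb}}\ge0$, the resulting correlation satisfies
\[
P_1(a,b|x,y)\ge(1-o(1))\,\mu_{xa}\nu_{yb}\big(H_{f,g}(t)-2k^2\eta\big)\,.
\]
Put $s=\rho^2t$. By \eqref{eq:mehler} and \eqref{eq:mehler2}, $H_{f,g}(t)\ge\exp(R^2s/(1+s))\ge1$, so the term $2k^2\eta$ is negligible. For large $k$ we also have
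\[
\exp\Big(\frac{R^2s}{1+s}\Big)\ge\frac{eR^2s}{1+\delta}\qquad(0\le s\le1)\,.
\]
For $s\le\delta$ this follows from $e^\theta\ge e\theta$, and for $s>\delta$ the left side exceeds $e^{\delta R^2/2}\ge eR^2$. Since $P(a,b|x,y)=k\mu_{xa}\nu_{yb}t$, we obtain on all pairs of light answers
\begin{equation}\label{eq:dominate}
P_1\ge(1-o(1))\,\frac{\rho^2(1-3\delta)}{1+\delta}\cdot\frac{2e\ln k}k\,P\,.
\end{equation}

In a second strategy $P_2$, each player tosses a private coin. On heads they give a uniformly random heavy answer, if there is one, and otherwise they sample from their marginal. Since $P(a,b|x,y)\le\min\{p_x(a),q_y(b)\}$, we have $P_2\ge\frac14k^{-1+2\delta}P$ whenever $a$ or $b$ is heavy. Therefore the mixture $(1-k^{-\delta})P_1+k^{-\delta}P_2$ satisfies \eqref{eq:dominate} on all entries. Let $\rho\to1$ and $\delta\to0$.
\end{proof}

This last procedure treats the two players identically, so it also rounds the basic SDP for Max-2CSP on an arbitrary constraint graph. It gives a $(2e-o(1))\ln k/k$ approximation over an alphabet of size $k$. The constant matches the Unique Games hardness of \cite{KKMO} at correlation $1/(2\ln k)$.

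\small
\begin{thebibliography}{KKMO07}

\bibitem[Bec75]{Bec} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102, 1975.

\bibitem[BMMN13]{BMMN} M.~Braverman, K.~Makarychev, Y.~Makarychev and A.~Naor. The Grothendieck constant is strictly smaller than Krivine's bound. \emph{Forum Math. Pi} 1, 2013.

\bibitem[BRSW12]{BRSW} H.~Buhrman, O.~Regev, G.~Scarpa and R.~de~Wolf. Near-optimal and explicit Bell inequality violations. \emph{Theory Comput.} 8, 2012. arXiv:1012.5043.

\bibitem[CMM06]{CMM} M.~Charikar, K.~Makarychev and Y.~Makarychev. Near-optimal algorithms for unique games. \emph{STOC}, 2006.

\bibitem[CR12]{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.} 41, 2012.

\bibitem[Hei26]{Hei} S.~Heilman. A lower bound for Grothendieck's constant. arXiv:2603.22616, 2026.

\bibitem[HJM26]{HJM} S.~Heilman, C.~Jones and G.~Malavolta. Primal/dual method for the Grothendieck constant. arXiv:2610.10477, 2026.

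\bibitem[HLPS19]{HLPS} U.~Hadar, J.~Liu, Y.~Polyanskiy and O.~Shayevitz. Communication complexity of estimating correlations. \emph{STOC}, 2019.

\bibitem[Jan97]{Jan} S.~Janson. On complex hypercontractivity. \emph{J. Funct. Anal.} 151, 1997.

\bibitem[JM26]{JM} C.~Jones and G.~Malavolta. The Grothendieck constant is strictly larger than Davie--Reeds' bound. arXiv:2603.30039, 2026.

\bibitem[JNV$^+$20]{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.

\bibitem[JP11]{JP} M.~Junge and C.~Palazuelos. Large violation of Bell inequalities with low entanglement. \emph{Comm. Math. Phys.} 306, 2011. arXiv:1007.3043.

\bibitem[KKMO07]{KKMO} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37, 2007.

\bibitem[KKT16]{KKT} G.~Kindler, A.~Kolla and L.~Trevisan. Approximation of non-Boolean 2CSP. \emph{SODA}, 2016.

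\bibitem[K\"on01]{Kon} H.~K\"onig. On an extremal problem originating in questions of unconditional convergence. In \emph{Recent Progress in Multivariate Approximation}, Birkh\"auser, 2001.

\bibitem[KRT10]{KRT} J.~Kempe, O.~Regev and B.~Toner. Unique games with entangled provers are easy. \emph{SIAM J. Comput.} 39, 2010.

\bibitem[KV15]{KV} S.~Khot and N.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J. ACM} 62, 2015.

\bibitem[MOO10]{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.

\bibitem[MS25]{MS} H.~Mousavi and T.~Spirig. A quantum unique games conjecture. \emph{ITCS}, 2025.

\bibitem[O'D14]{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Pal14]{Pal} C.~Palazuelos. On the largest Bell violation attainable by a quantum state. \emph{J. Funct. Anal.} 267, 2014. arXiv:1206.3695.

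\bibitem[PV16]{PV} C.~Palazuelos and T.~Vidick. Survey on nonlocal games and operator space theory. \emph{J. Math. Phys.} 57, 2016. arXiv:1512.00419.

\bibitem[Rag08]{Rag} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.

\bibitem[SLX$^+$26]{Saha} R.~Saha, A.~Li, A.~Xue, S.~Chaudhuri, A.~Klivans, P.~Kothari and R.~Meka. New lower and upper bounds for the Grothendieck constant. arXiv:2608.11158, 2026.

\bibitem[Tsi87]{Tsi} B.~Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36, 1987.

\end{thebibliography}
\end{document}
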